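\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\id}{id}

\title[Idempotent measures, group laws, and higher dependence]{Idempotent generically stable measures.\\ Group laws, higher dependence, and invariant orders}
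\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an idempotent generically stable (fim) Keisler measure on a type-definable group is the unique invariant measure on a type-definable subgroup, provided that the group satisfies some non-trivial law. The ambient theory is arbitrary. This was known for abelian groups, by Chernikov, Gannon and Krupi\'nski, and for virtually solvable definable groups, by Hoffmann.

We obtain the same conclusion for all groups in $k$-dependent theories, for every $k$, extending Chernikov's theorem for NIP. It also holds in all $\aleph_0$-categorical theories and in all theories without grids.

These results follow from one structure theorem. An idempotent fim measure which does not come from a subgroup yields a left-invariant partial order on a power of the group, in which all automorphisms of $(\QQ,<)$ are imitated by translations.
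\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about idempotent measures on definable groups, and about when they come from subgroups. The model for such results is a theorem of harmonic analysis.

\begin{fact}\cite{Pym}
The regular Borel probability measures $\mu$ on a locally compact group which satisfy $\mu*\mu=\mu$ are exactly the normalized Haar measures of its compact subgroups.
\end{fact}

In the model-theoretic version, $G$ is a type-definable group in a monster model $\cU$ of a complete theory $T$, and $\mu$ is a global Keisler measure concentrated on $G$. One assumes that $\mu$ is \emph{fim}, which is the form of generic stability suited to arbitrary theories (Definition \ref{def:fim}). An idempotent fim measure is \emph{generically transitive} if it concentrates on its own stabilizer. It is then the only translation-invariant measure on that type-definable subgroup. Chernikov, Gannon and Krupi\'nski posed the following problem, now also called the Idempotent Measure Conjecture (see \cite[Conjecture 1.3]{GHK} and \cite{Hof1}).

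\begin{problem}\cite[Problem 3.41]{CGK}\label{prob:main}
Is every idempotent fim measure generically transitive?
\end{problem}

The positive answers in the literature restrict either the group or the theory.

\begin{fact}\label{fac:known}
Every idempotent fim measure on $G$ is generically transitive in each of these cases:
\begin{enumerate}
\item $T$ is stable \cite[Theorem 5.8]{CG};
\item $G$ is abelian \cite[Theorem 3.45]{CGK};
\item $G$ is definable and has a finite series of definable normal subgroups in which every factor is virtually solvable, or is stably embedded with stable induced structure \cite[Theorem 1.1]{Hof1};
\item $T$ is NIP \cite[Theorem 1.1]{Che};
\item $T$ is NSOP$_1$ or, more generally, NATP \cite{Hof2}.
\end{enumerate}
\end{fact}

\noindent For types, \cite{CGK} treats further cases, including rosy theories.

Our main result replaces commutativity and solvability by an arbitrary group law, and NIP by any level of Shelah's hierarchy of $k$-dependent theories. Throughout, $G$ is identified with its group of $\cU$-points.

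\begin{theorem}\label{thm:main}
Let $\mu$ be an idempotent fim measure on a type-definable group $G$. Suppose that at least one of these conditions is satisfied:
\begin{enumerate}
\item $G$ satisfies a non-trivial law, or equivalently has no non-abelian free subgroup (Theorem \ref{thm:law});
\item $T$ is $k$-dependent for some $k\geq 1$ (Theorem \ref{thm:kdep});
\item $T$ has no grids (Theorem \ref{thm:grid}).
\end{enumerate}
Then $\mu$ is generically transitive. Thus it is the unique left-invariant, and the unique right-invariant, measure on the type-definable group $\Stab(\mu)$.
\end{theorem}

Case (1) covers every variety of groups except the variety of all groups. It applies, for example, to $n$-Engel groups and to groups of finite exponent, and hence to all groups in $\aleph_0$-categorical theories (Corollary \ref{cor:cat}). Case (2) with $k=1$ is the NIP theorem. Case (3) includes all NATP theories.

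Each case is proved in a relative form: it suffices to impose the hypothesis on the kernel of a homomorphism which maps $\mu$ to a generically transitive measure. The idea of lifting generic transitivity through kernels is due to Hoffmann \cite{Hof1}. As a result, the three hypotheses can be mixed along a normal series (Corollary \ref{cor:series}). This recovers all five parts of Fact \ref{fac:known}, and none of them is used in the proof.

Theorem \ref{thm:main} is deduced from the following description of what a failure of generic transitivity entails.

\begin{theorem}[Theorem \ref{thm:order}]\label{thm:order-intro}
Suppose that $G$ carries an idempotent fim measure which is not generically transitive. Then there are type-definable sets $P_1,P_2,\ldots\subseteq G^\omega\setminus\{1\}$ with $P_\ell P_m\subseteq P_{\ell+m}$, and elements $g_f\in G^\omega$ for $f\in\Aut(\QQ,<)$, such that
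\[
f_1^{\pm1}\cdots f_\ell^{\pm1}(0)>0\quad\Longrightarrow\quad g_{f_1}^{\pm1}\cdots g_{f_\ell}^{\pm1}\in P_\ell ,
\]
where the signs are arbitrary but the same on both sides.
\end{theorem}

The proof starts, as in \cite{CGK}, with a weight argument in the Keisler randomization. It is known that if $x,y,z$ are independent realizations of $\mu$, then $xyz$ is independent from $y$ (see \cite[Remark 2.22]{CGK}, \cite[Lemma 3.1]{Hof1} and \cite{Che}). Our main new tool, Proposition \ref{prop:key}, needs only \emph{pairwise} independence. It says that if each of $y$ and $w$ is independent from $x$, and $z$ is generic over all three, then $w$ is independent from $xyz$, however $w$ and $y$ are related to each other.

In Section \ref{sec:idem} we draw two consequences. First, unless $\mu$ is generically transitive, a product of realizations of $\mu$ in which neighbouring factors are independent is never $1$. This is the source of the order. Second, two independent random walks with step distribution $\mu$ can be interleaved into one such walk, in any prescribed pattern, by translating one of them. This is the source of the elements $g_f$. In Section \ref{sec:order} we transfer both statements from random elements to $G^\omega$ by sampling. Theorem \ref{thm:main} is derived in Section \ref{sec:app}.

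We do not settle Problem \ref{prob:main} without hypotheses. Also, the order given by Theorem \ref{thm:order-intro} is only a countable union of type-definable relations. We have not been able to extract a definable order from it (Question \ref{q:sop}).

\section{Fim measures and random tuples}

\subsection{Setting and notation}

We fix a small model $M\prec\cU$, and assume that sets of size $2^{\aleph_0}$ are small. As in \cite[Section 2.2]{CGK}, a type-definable group lives in a finite tuple of variables, and its operations are restrictions of definable functions. A \emph{definable homomorphism} of such groups is a homomorphism which is the restriction of a definable function. Juxtaposition of group elements always means product; the entries of a tuple are separated by commas.

We write $\fM_x(M)$ for the compact convex space of Keisler measures over $M$ in the variables $x$, and identify them with regular Borel probability measures on $S_x(M)$. A global measure $\rho$ is \emph{definable over $M$} if for every $\varphi(x,y)\in\cL(M)$ the function $\tp(b/M)\mapsto\rho(\varphi(x,b))$ is well defined and continuous. Integrating this function against $\lambda\in\fM_y(M)$ defines the Morley product $\rho\otimes\lambda\in\fM_{xy}(M)$. For global $\lambda$, doing so over larger and larger models defines a global product. We write $\rho^{(n)}$ for the $n$-th Morley power. The convolution $\mu*\mu$ is the pushforward of $\mu^{(2)}$ under multiplication.

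\subsection{Fim measures}

\begin{definition}\cite{HPS}\label{def:fim}
A global measure $\rho$, definable over $M$, is \emph{fim over $M$} if for every $\varphi(x,y)\in\cL(M)$ there are formulas $\theta_n(x_1,\ldots,x_n)\in\cL(M)$ and reals $\varepsilon_n\to0$ such that $\rho^{(n)}(\theta_n)\to1$ and
\[
\left|\tfrac1n|\{i\leq n:\ \models\varphi(a_i,b)\}|-\rho(\varphi(x,b))\right|\leq\varepsilon_n
\]
for all $(a_1,\ldots,a_n)$ satisfying $\theta_n$ and all $b$ in $\cU$.
\end{definition}

\begin{fact}\label{fac:fim}
Let $\rho$ and $\eta$ be fim over $M$.
\begin{enumerate}
\item \cite[Theorems 2.18 and 5.16]{CGH1} We have $\rho_x\otimes\eta_y=\eta_y\otimes\rho_x$, and the Morley product of definable measures is associative.
\item \cite[Proposition 3.26]{CGK} The pushforward $f_*\rho$ under an $M$-definable map $f$ is fim over $M$.
\item \cite[Theorem 1.3]{CGH2} The measure $\rho\otimes\eta$ is fim over $M$.
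\end{enumerate}
\end{fact}

\begin{fact}\cite[Fact 3.35, Proposition 3.37, Remarks 3.39 and 3.42]{CGK}\label{fac:gt}
Let $\mu$ be an idempotent measure on an $M$-type-definable group, fim over $M$. Its left and right stabilizers are $M$-type-definable, and the following are equivalent:
\begin{enumerate}
\item $\mu$ concentrates on its right stabilizer, i.e.\ is generically transitive;
\item $\mu$ concentrates on its left stabilizer;
\item the map $(x,y)\mapsto(x,xy)$ preserves $\mu^{(2)}$.
\end{enumerate}
In that case the two stabilizers coincide, and $\mu$ is the only left-invariant and the only right-invariant measure concentrated on this group.
\end{fact}

\noindent Realized types are dense in $S_y(M)$, so a measure definable over $M$ is determined by its restriction to $M$. Hence it suffices to check (3) over $M$.

\subsection{Random tuples}

Name the elements of $M$ by constants, and take a monster model of the Keisler randomization of the resulting theory. A \emph{random tuple} is a finite tuple of random elements of this model. A random tuple $a$ has a \emph{distribution} $\dist(a)\in\fM_x(M)$, which assigns to $\varphi(x)$ the probability of $\varphi(a)$. We write $a\equiv b$ if $\dist(a)=\dist(b)$.

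By \cite[Theorem 2.9 and Corollary 2.10]{BK}, taking distributions is a bijection between complete types in the randomization and Keisler measures over $M$. By saturation, this gives the one property of the randomization that we need.

\begin{fact}[Extension]\label{fac:ext}
Let $b$ be a random tuple, possibly empty. If $\lambda\in\fM_{xy}(M)$ restricts to $\dist(b)$ in the variables $y$, then $\lambda=\dist(a,b)$ for some random tuple $a$.
\end{fact}

An $M$-definable function can be applied to random tuples, and acts on their distributions by pushforward. If $G$ is an $M$-type-definable group, then the random tuples whose distribution concentrates on $G$ form a group. We call them the \emph{random elements of $G$}.

\begin{definition}
Let $\rho$ be fim over $M$. We write $a\models\rho|_b$ if $\dist(a,b)=\rho\otimes\dist(b)$. When $b$ is empty, we write $a\models\rho$.
\end{definition}

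\begin{remark}\label{rem:rules}
Let $\rho,\eta$ be fim over $M$. The following rules will be used without reference.
\begin{enumerate}
\item For every $b$ there is $a\models\rho|_b$.
\item If $a\models\rho|_b$ and $f,g$ are $M$-definable, then $f(a)\models(f_*\rho)|_{g(b)}$.
\item $(a,a')\models(\rho\otimes\eta)|_b$ if and only if $a'\models\eta|_b$ and $a\models\rho|_{a',b}$, if and only if $a\models\rho|_b$ and $a'\models\eta|_{a,b}$.
\item If $\rho$ is an idempotent measure on a group and $(a,a')\models\rho^{(2)}|_b$, then $aa'\models\rho|_b$.
\end{enumerate}
Here (1) follows by extension, (2) from the definition, and (4) from (2). For (3), uniform approximation by step functions gives
\[
\int F\,d(\eta\otimes\lambda)=\int\Big(\int F(y,c)\,d\eta(y)\Big)\,d\lambda(\tp(c/M))
\]
for every continuous $F$ on $S_{yz}(M)$ and every $\lambda\in\fM_z(M)$. Taking $F(y,z)=\rho(\varphi(x,y,z))$, we get $\rho\otimes(\eta\otimes\lambda)=(\rho\otimes\eta)\otimes\lambda$. Now use that $\rho$ and $\eta$ commute.
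\end{remark}

The next lemma is an averaged form of \cite[Theorem 3.13]{CGK}. The direct proof is as in \cite[Section 2]{Hof1}.

\begin{lemma}\label{lem:sample}
Let $\rho$ be fim over $M$, let $\varphi(x,y)\in\cL(M)$ and $\varepsilon>0$. For all sufficiently large $n$, all $(a_1,\ldots,a_n)\models\rho^{(n)}$ and all random tuples $b$,
\[
\Big|\frac1n\sum_{i\leq n}\dist(a_i,b)(\varphi)-(\rho\otimes\dist(b))(\varphi)\Big|<\varepsilon .
\]
\end{lemma}

\begin{proof}
The difference estimated in Definition \ref{def:fim} has absolute value at most $\varepsilon_n$ on $\theta_n$, and at most $1$ elsewhere. Integrating it against $\dist(a_1,\ldots,a_n,b)$ bounds the left side by $\varepsilon_n+1-\rho^{(n)}(\theta_n)$.
\end{proof}

\subsection{Simultaneous generic extensions}

Two tuples, each generic over $x$, can both be made generic over further parameters without changing their joint distribution with $x$. For types this follows from a lemma of Kaplan, Ramsey and Simon on generically stable partial types \cite[Lemma 1.8]{KRS}. We adapt their idea to measures.

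\begin{lemma}\label{lem:simul}
Let $\rho,\eta$ be fim over $M$, and let $y\models\rho|_x$ and $w\models\eta|_x$. For every random tuple $d$ there are $y',w'$ such that
\[
(x,y',w')\equiv(x,y,w),\qquad y'\models\rho|_{x,d},\qquad w'\models\eta|_{x,d}.
\]
\end{lemma}

\begin{proof}
Call a pair $(y^*,w^*)$ a \emph{copy} if $(x,y^*,w^*)\equiv(x,y,w)$.

\begin{clm}\label{cl:limit}
Let $d$ be any random tuple. For each $n\geq1$, suppose we are given $d_n$ with $(x,d_n)\equiv(x,d)$, and copies $(y_{n,i},w_{n,i})$ for $i\leq n$. Then there is a copy $(y',w')$ such that $\dist(x,d,y',w')$ is a cluster point of the sequence
\[
\frac1n\sum_{i\leq n}\dist(x,d_n,y_{n,i},w_{n,i}).
\]
If $(y_{n,i})_{i\leq n}\models\rho^{(n)}$ for all $n$, then $y'\models\rho|_{x,d}$. If $(w_{n,i})_{i\leq n}\models\eta^{(n)}$ for all $n$, then $w'\models\eta|_{x,d}$.
\end{clm}

\begin{proof}
A cluster point exists by compactness. Like every term of the sequence, it has $\dist(x,d)$ and $\dist(x,y,w)$ among its marginals. By extension it is therefore $\dist(x,d,y',w')$ for some copy $(y',w')$. The last two assertions follow from Lemma \ref{lem:sample} with $b=(x,d_n)$.
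\end{proof}

\begin{clm}\label{cl:both}
For every $m\geq1$ there are copies $(y_i,w_i)$, $i\leq m$, such that $\bar y\models\rho^{(m)}|_x$ and $\bar w\models\eta^{(m)}|_x$.
\end{clm}

\begin{proof}
For $m=1$ take $(y,w)$. Suppose that $\bar y,\bar w$ work for $m$. For each $n$, make the following choices in order, using extension:
\begin{itemize}
\item $(y_{n,i})_{i\leq n}\models\rho^{(n)}|_x$;
\item $w_{n,i}$ such that $(y_{n,i},w_{n,i})$ is a copy, for each $i\leq n$;
\item $\bar w_n\models\eta^{(m)}|_{x,w_{n,1},\ldots,w_{n,n}}$;
\item $\bar y_n$ such that $(x,\bar y_n,\bar w_n)\equiv(x,\bar y,\bar w)$.
\end{itemize}
Apply Claim \ref{cl:limit} to the tuples $(\bar y,\bar w)$ and $(\bar y_n,\bar w_n)$ in the roles of $d$ and $d_n$. The resulting copy $(y',w')$ satisfies $y'\models\rho|_{x,\bar y}$, so $(\bar y,y')\models\rho^{(m+1)}|_x$. Moreover, $(\bar w_n,w_{n,i})\models\eta^{(m+1)}|_x$ for all $n$ and $i$. This prescribes the marginal $\dist(x,\bar w_n,w_{n,i})$, which is inherited by averages and cluster points. So $(\bar w,w')\models\eta^{(m+1)}|_x$.
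\end{proof}

To finish, apply Claim \ref{cl:limit} to the given $d$, with $d_n=d$ and with the $n$ copies provided by Claim \ref{cl:both}.
\end{proof}

\section{Idempotent fim measures and generic transitivity}\label{sec:idem}

\subsection{Setting}\label{sec:setting}

For the rest of the paper we fix the following data:
\begin{itemize}
\item a type-definable group $G$ and an idempotent fim measure $\mu$ on $G$;
\item a definable homomorphism $\pi\colon G\to Q$ to a type-definable group, such that the idempotent fim measure $\nu:=\pi_*\mu$ is generically transitive;
\item the kernel $N$ of $\pi$.
\end{itemize}
We choose $M$ so that $G,Q,\pi$ are defined over $M$ and $\mu$ is fim over $M$. For Theorem \ref{thm:main} one only needs the case in which $Q$ is trivial and $N=G$.

\subsection{Products and pairwise independence}

\begin{proposition}\label{prop:key}
Let $\rho$ be fim over $M$. Suppose that
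\[
x\models\mu,\qquad y\models\mu|_x,\qquad w\models\rho|_x,\qquad z\models\mu|_{x,y,w}.
\]
Then $(w,xyz)\models\rho\otimes\mu$.
\end{proposition}

\begin{proof}
Let $\lambda:=\dist(w,xyz)$. We first observe that
\begin{equation}\label{eq:absorb}
\text{if }\dist(v,u)=\lambda\text{ and }z'\models\mu|_{v,u},\text{ then }\dist(v,uz')=\lambda .
\end{equation}
Indeed, $\dist(v,uz')$ depends only on $\lambda$. So we may compute it with $(v,u)=(w,xyz)$ and $z'\models\mu|_{x,y,w,z}$. Then $zz'\models\mu|_{x,y,w}$ by idempotence, and hence $(w,xyzz')\equiv(w,xyz)$.

\begin{clm*}
For every $n$ there are $u\models\mu$ and $(w_1,\ldots,w_n)\models\rho^{(n)}$ such that $\dist(w_i,u)=\lambda$ for all $i\leq n$.
\end{clm*}

\begin{proof}
For $n=0$ take $u=x$. Suppose that $u$ and $\bar w=(w_1,\ldots,w_n)$ are given. Since $u\equiv x$, extension and Lemma \ref{lem:simul} give $y'$ and $w_{n+1}$ with
\[
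(u,y',w_{n+1})\equiv(x,y,w),\qquad y'\models\mu|_{u,\bar w},\qquad w_{n+1}\models\rho|_{u,\bar w}.
\]
In particular $(\bar w,w_{n+1})\models\rho^{(n+1)}$. Take $z'\models\mu|_{u,\bar w,y',w_{n+1}}$ and put $u':=uy'z'$. Then $\dist(w_{n+1},u')=\lambda$, because $(u,y',w_{n+1},z')\equiv(x,y,w,z)$. Furthermore $y'z'\models\mu|_{u,\bar w}$. Hence $u'\models\mu$, and $\dist(w_i,u')=\lambda$ for $i\leq n$ by \eqref{eq:absorb}.
\end{proof}

Apply Lemma \ref{lem:sample} to $w_1,\ldots,w_n$ and $b=u$, and let $n\to\infty$. This gives $\lambda=(\rho\otimes\mu)|_M$.
\end{proof}

\subsection{A criterion for generic transitivity}

\begin{proposition}\label{prop:chain}
Suppose that for some $n\geq2$ there are random elements $t_1,\ldots,t_n$ of $G$ such that $(t_i,t_{i+1})\models\mu^{(2)}$ for all $i<n$, and $t_1\cdots t_n=1$. Then $\mu$ is generically transitive.
\end{proposition}

\begin{proof}
We show by downward induction on $i\leq n$ that
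\[
(t_i,\ t_{i+1}\cdots t_nz)\models\mu^{(2)}\qquad\text{whenever }z\models\mu|_{\bar t}.
\]
For $i=n$ this is clear. Let $i<n$, take $(z',z'')\models\mu^{(2)}|_{\bar t}$, and put $y:=t_{i+2}\cdots t_nz'$. Then $y\models\mu|_{t_{i+1}}$ by induction, $t_i\models\mu|_{t_{i+1}}$ by assumption, and $z''\models\mu|_{t_{i+1},y,t_i}$. Proposition \ref{prop:key} gives $(t_i,t_{i+1}yz'')\models\mu^{(2)}$. As $(\bar t,z'z'')\equiv(\bar t,z)$, the inductive step is complete.

For $i=1$ we obtain $(t_1,t_1^{-1}z)\models\mu^{(2)}$. The map $(x,y)\mapsto(x,xy)$ sends this pair to $(t_1,z)$, which also realizes $\mu^{(2)}$. So Fact \ref{fac:gt} applies.
\end{proof}

\subsection{Interleaving random walks}

\begin{definition}
Let $S$ be a non-empty finite linear order and $(h_s)_{s\in S}$ a family of random elements of $G$. Write $h_{s,t}:=h_s^{-1}h_t$. The \emph{increments} of the family are the elements $h_{s,t}$ with $t$ the successor of $s$. The family is a \emph{walk} if its tuple of increments realizes $\mu^{(|S|-1)}$.
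\end{definition}

\begin{remark}\label{rem:walk}
Let $(h_s)_{s\in S}$ be a walk.
\begin{enumerate}
\item If $s<t$ and $b$ lists the increments outside $[s,t]$, then $h_{s,t}\models\mu|_b$ by idempotence. So the restriction of a walk to a non-empty subset of $S$ is a walk.
\item A left translate $(ch_s)_{s\in S}$ has the same increments, so it is a walk.
\item The walk extends to a walk on any finite linear order $S^+\supseteq S$. Indeed, take any walk on $S^+$. By (1), the increments of its restriction to $S$ have the same distribution as those of $h$. By extension we may assume that they are equal to those of $h$, and it remains to translate.
\end{enumerate}
\end{remark}

Products over intervals of a walk are independent even when the intervals overlap, provided that no two of them start at the same point and no two end at the same point.

\begin{lemma}\label{lem:interval}
Let $(h_s)_{s\in S}$ be a walk, and let $s_i<t_i$ be points of $S$, for $i$ in a finite set $I$. Let $J\subseteq I$. Assume that the $t_i$ with $i\in I$ are pairwise distinct, and that the $s_i$ with $i\in J$ are pairwise distinct. Put
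\[
(a_i,\rho_i):=\begin{cases}(h_{s_i,t_i},\ \mu)&\text{if }i\in J,\\ (\pi(h_{s_i,t_i}),\ \nu)&\text{if }i\in I\setminus J.\end{cases}
\]
Then $(a_i)_{i\in I}\models\bigotimes_{i\in I}\rho_i$.
\end{lemma}

\begin{proof}
Call an index $i$ \emph{long} if $i\in J$ and some $s_j$ or $t_j$, $j\in I$, lies strictly between $s_i$ and $t_i$. We use induction on the sum of $|I|$ and the number of long indices. The case $|I|\leq1$ is clear.

Choose $i$ with $t_i$ largest. Put $w:=(a_j)_{j\neq i}$ and $\rho:=\bigotimes_{j\neq i}\rho_j$. Then $\rho$ is fim over $M$ by Fact \ref{fac:fim}, and $w\models\rho$ by induction. We have to show that $(w,a_i)\models\rho\otimes\rho_i$.

Extend the walk by two new points $r<r'$, with $r$ immediately after $s_i$ and $r'$ immediately before $t_i$. Let
\[
x:=h_{s_i,r},\qquad y:=h_{r,r'},\qquad z:=h_{r',t_i},
\]
so that $h_{s_i,t_i}=xyz$. We have $(x,y)\models\mu^{(2)}$. Also $z\models\mu|_{x,y,w}$, since $x,y,w$ are functions of the increments before $r'$.

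\emph{Case 1: $i\notin J$.} Then $a_i=\pi(xy)\pi(z)$ and $\pi(z)\models\nu|_{x,y,w}$. The distribution of $\pi(xy)$ is $\nu|_M$, which concentrates on the left stabilizer of $\nu$. Hence $a_i\models\nu|_w$.

\emph{Case 2: $i\in J$ and $i$ is not long.} Then $t_j\leq s_i$ for all $j\neq i$, so $a_i\models\mu|_w$.

\emph{Case 3: $i$ is long.} Replace $t_i$ by $r$. The new family satisfies the hypotheses, and $i$ is no longer long. No other index becomes long: if $j\in J\setminus\{i\}$ and $s_j<r<t_j$, then $s_j<s_i<t_j$ because $s_j\neq s_i$, so $j$ was long already. By induction $(w,x)\models\rho\otimes\mu$. Now Proposition \ref{prop:key} gives $(w,xyz)\models\rho\otimes\mu$.
\end{proof}

\begin{proposition}\label{prop:interleave}
Let $(h_s)_{s\in S}$ and $(h'_s)_{s\in S'}$ be walks starting at $1$, where $S\cap S'=\emptyset$. Let $\gamma$ be a random element of $Q$. Assume that $\gamma$ and the increments of the two walks together realize $\nu\otimes\mu^{(|S|+|S'|-2)}$.

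Consider any linear order on $S\cup S'$ which extends the two given orders and has least element $\min S$. Then there is a random element $c$ of $G$ with $\pi(c)=\gamma$ such that the elements $h_s$ $(s\in S)$ and $ch'_s$ $(s\in S')$ form a walk on $S\cup S'$.
\end{proposition}

\begin{proof}
Take any walk $(k_s)$ on $S\cup S'$. We apply Lemma \ref{lem:interval} to it. The pairs indexed by $J$ are the pairs of consecutive points of $S$ and the pairs of consecutive points of $S'$. The only other pair is $(\min S,\min S')$. The hypotheses on endpoints hold because $S$ and $S'$ are disjoint.

So the tuple consisting of $\pi(k_{\min S,\min S'})$ and the increments of $k|_S$ and $k|_{S'}$ has the same distribution as the tuple consisting of $\gamma$ and the increments of $h$ and $h'$. By extension we may assume that these tuples are equal. After a translation we also have $k_{\min S}=1$. Put $c:=k_{\min S'}$. Then $\pi(c)=\gamma$, $k_s=h_s$ on $S$, and $k_s=ch'_s$ on $S'$.
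\end{proof}

\section{Invariant orders}\label{sec:order}

We keep the setting of Section \ref{sec:setting}, and assume throughout this section that $\mu$ is \emph{not} generically transitive. Let $K:=G^\omega$. Its elements are ordinary sequences $a=(a^j)_{j<\omega}$ from $G(\cU)$, and $\pi$ acts on them coordinatewise. We call the elements of $X:=K\times K$ \emph{arcs}. The group $K$ acts on $X$ by $g(a,b)=(ga,gb)$. For a binary relation $B$, we write $B^\ell$ for its $\ell$-fold composition. If $B$ is type-definable, then so is $B^\ell$.

\subsection{An acyclic relation}

For a function $F$ on $S_{G\times G}(M)$, we abbreviate $F(\tp(a,b/M))$ to $F(a,b)$.

\begin{lemma}\label{lem:HB}
For every $n\geq2$ there is a continuous $F_n\colon S_{G\times G}(M)\to\mathbb R$ such that $\int F_n\,d\mu^{(2)}=0$, and
\[
\frac1n\sum_{i=1}^nF_n(t_i,t_{i+1})\geq1
\]
whenever $t_1,\ldots,t_n\in G$ have product $1$ and $t_{n+1}:=t_1$.
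\end{lemma}

\begin{proof}
The type-definable set $Z:=\{\bar t\in G^n:t_1\cdots t_n=1\}$ is invariant under cyclic shifts. Consider the shift-invariant measures over $M$ which concentrate on $Z$, and let $C$ be the set of their marginals in the first two coordinates. Then $C$ is compact and convex. By Proposition \ref{prop:chain}, it does not contain $\mu^{(2)}|_M$.

By the Hahn--Banach theorem, some continuous function strictly separates $\mu^{(2)}|_M$ from $C$. After adding a constant and rescaling, its integral is $0$ for $\mu^{(2)}$ and at least $1$ for every member of $C$. Call it $F_n$. Given $\bar t\in Z$, apply this to the average of the Dirac measures at the types of the $n$ cyclic shifts of $\bar t$.
\end{proof}

By the weak law of large numbers, we can choose $m_n$ so that the mean of $F_n$ over $m_n$ independent samples from the probability space $(S_{G\times G}(M),\mu^{(2)}|_M)$ exceeds $1/2$ with probability at most $2^{-n}/100$. Define
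\[
A:=\Big\{(a,b)\in K\times K:\ \frac1{m_n}\sum_{j<m_n}F_n(a^j,b^j)\leq\frac12\ \text{ for all }n\geq2\Big\},
\]
and define a relation $B$ on arcs by
\[
B\big((a,b),(c,d)\big)\iff(a^{-1}b,\,b^{-1}c)\in A\ \text{ and }\ (b^{-1}c,\,c^{-1}d)\in A.
\]

\begin{lemma}\label{lem:acyclic}
The relation $B$ is $M$-type-definable and $K$-invariant. There are no $\ell\geq1$ and $e\in X$ with $B^\ell(e,e)$.
\end{lemma}

\begin{proof}
The first sentence is immediate. A $B$-cycle $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ would give $n=2\ell$ elements
\[
a_1^{-1}b_1,\quad b_1^{-1}a_2,\quad\ldots,\quad a_\ell^{-1}b_\ell,\quad b_\ell^{-1}a_1
\]
of $K$ with product $1$, in which all cyclically consecutive pairs belong to $A$. Average $F_n$ over these $n$ pairs and over the coordinates $j<m_n$. The result is at most $1/2$ by the definition of $A$, and at least $1$ by Lemma \ref{lem:HB}.
\end{proof}

\subsection{Interleaving sequences of arcs}

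Let $R:=B^2$. A \emph{shuffle} of two finite sequences is a linear order on the disjoint union of their index sets which extends the order of each.

\begin{proposition}\label{prop:shuffle}
For every $n\geq1$ there are arcs $e_1,\ldots,e_n$ and $e'_1,\ldots,e'_n$, and an element $c_\sigma\in K$ for every shuffle $\sigma$ of these two sequences, such that:
\begin{enumerate}
\item $\pi(c_\sigma)$ does not depend on $\sigma$;
\item if the arcs $e_i$ and $c_\sigma e'_j$ are listed in the order $\sigma$, then $R$ holds from each of them to every later one.
\end{enumerate}
\end{proposition}

\begin{proof}
We sample from the walks of Proposition \ref{prop:interleave}. A single instance of $B$ may fail with a small fixed probability. To correct these failures, we surround each arc with many auxiliary arcs.

\medskip\noindent\textbf{The walks.}
Let $m$ be a large integer, to be chosen later. A \emph{block} is an interval of $2(2m+1)$ points, divided into $2m+1$ disjoint pairs of consecutive points: $m$ \emph{left} pairs, one \emph{central} pair, and $m$ \emph{right} pairs. Let $S$ consist of an initial point followed by $2n$ blocks, and let $S'$ consist of $2n$ blocks.

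Choose $h,h',\gamma$ as in Proposition \ref{prop:interleave}. Each shuffle $\sigma$ of the two sequences of blocks gives an order on $S\cup S'$, in which blocks remain intervals and the initial point of $S$ comes first. Let $c_\sigma$ be the random element that the proposition provides for this order. The number of shuffles does not depend on $m$.

\medskip\noindent\textbf{Sampling.}
Let $\lambda$ be the joint distribution of all the $h_s$, $h'_s$ and $c_\sigma$. Draw types $q_0,q_1,\ldots$ independently from the support of $\lambda$, according to $\lambda$, and realize each $q_j$ in $\cU$. Using the realization of $q_j$ as the $j$-th coordinate, we get elements $\hat h_s,\hat h'_s,\hat c_\sigma\in K$. All the $\hat c_\sigma$ have the same image under $\pi$. The probabilities below refer to this experiment. The events in question are defined from countably many continuous functions of the individual $q_j$, so they are measurable and do not depend on the realizations.

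For each $\sigma$, the elements $\hat h_s$ and $\hat c_\sigma\hat h'_s$ form the \emph{sampled $\sigma$-walk}. Each pair in a block gives an arc of it. If such an arc $d$ precedes another such arc $e$, then their four points index a subwalk of the random $\sigma$-walk. So each of the two conditions in the definition of $B(d,e)$ concerns independent samples from $\mu^{(2)}|_M$. Therefore $B(d,e)$ fails with probability at most
\[
2\sum_{n'\geq2}\frac{2^{-n'}}{100}=\frac1{100}.
\]

\medskip\noindent\textbf{Good blocks.}
Call a block with central arc $e$ \emph{good} if $B(d,e)$ holds for at least $3/4$ of its left arcs $d$, and $B(e,d)$ holds for at least $3/4$ of its right arcs $d$. Since $B$ is $K$-invariant, this does not depend on $\sigma$.

By Markov's inequality, a given block fails to be good with probability at most $8/100$. By Markov's inequality again, more than $n$ of the $2n$ blocks of $S$ fail to be good with probability at most $16/100$, and likewise for $S'$. So with probability greater than $1/2$, each of $S$ and $S'$ has at least $n$ good blocks.

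\medskip\noindent\textbf{Comparing two averages.}
Fix $\sigma$ and two blocks $b<b'$ in the order $\sigma$. Let $e'$ be the central arc of $b'$. Let $W$ be the set of right pairs of $b$, and $W'$ the set of left pairs of $b'$. For $d\in W\cup W'$, viewed as an arc of the sampled $\sigma$-walk, let $\xi_d$ be the indicator of $B(d,e')$. Put
\[
\Delta:=\frac1m\sum_{d\in W}\xi_d-\frac1m\sum_{d\in W'}\xi_d .
\]
All these pairs $d$ precede $e'$. The moments $\EE\xi_d^2$ and $\EE\xi_d\xi_{d'}$, for $d\neq d'$, are determined by the distribution of the increments of a subwalk on four or six points. So they have constant values $\alpha$ and $\beta$ respectively. As in the usual proof of de Finetti's theorem, it follows that
\[
\EE\Delta^2=\frac{2m\alpha+2m(m-1)\beta-2m^2\beta}{m^2}=\frac{2(\alpha-\beta)}m\leq\frac2m .
\]
Hence $|\Delta|\geq1/4$ with probability at most $32/m$.

\medskip\noindent\textbf{Conclusion.}
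The number of triples $(\sigma,b,b')$ does not depend on $m$. So for large $m$ there is an outcome in which $|\Delta|<1/4$ for all triples, and each of $S,S'$ has at least $n$ good blocks. Fix such an outcome.

Suppose that $b<b'$ are good blocks in the order $\sigma$, with central arcs $e,e'$. Then $B(e,d)$ holds for at least $3/4$ of the $d\in W$. Also $B(d,e')$ holds for at least $3/4$ of the $d\in W'$, and hence for more than half of the $d\in W$. So some $d\in W$ satisfies both conditions, which gives $R(e,e')$.

Select $n$ good blocks from each of $S$ and $S'$. Let $e_i$ and $e'_j$ be their central arcs in $\hat h$ and $\hat h'$. Every shuffle of the selected blocks extends to a shuffle $\sigma$ of all the blocks, and $\hat c_\sigma$ is then as required.
\end{proof}

\subsection{The structure theorem}

Taking $N=G$ in the following result gives Theorem \ref{thm:order-intro}.

\begin{theorem}\label{thm:order}
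In the setting of Section \ref{sec:setting}, suppose that $\mu$ is not generically transitive. Then there are type-definable sets $P_\ell\subseteq N^\omega$ for $\ell\geq1$, and elements $g_f\in N^\omega$ for $f\in\Aut(\QQ,<)$, such that:
\begin{enumerate}
\item $1\notin P_\ell$ and $P_\ell P_m\subseteq P_{\ell+m}$ for all $\ell,m\geq1$;
\item if $\epsilon_1,\ldots,\epsilon_\ell\in\{1,-1\}$ and $f_1^{\epsilon_1}\cdots f_\ell^{\epsilon_\ell}(0)>0$, then $g_{f_1}^{\epsilon_1}\cdots g_{f_\ell}^{\epsilon_\ell}\in P_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are arcs $e_s,e'_s$ for $s\in\QQ$, and elements $c_f\in K$ for $f\in\Aut(\QQ,<)$, such that all the $\pi(c_f)$ are equal and
\begin{equation}\label{eq:cf}
R(e_t,c_fe'_s)\ \text{ if }t\leq f(s),\qquad R(c_fe'_s,e_t)\ \text{ if }f(s)<t.
\end{equation}
Indeed, these requirements form a partial type over $M$ in a small set of variables. When $s$ and $t$ range over a finite subset of $\QQ$, each $f$ prescribes a shuffle of two copies of that subset. So the type is finitely satisfiable by Proposition \ref{prop:shuffle}.

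Put $g_f:=c_fc_{\id}^{-1}\in N^\omega$, and write $\prec$ for $R^2$.

\begin{clm*}
If $f(s)<t$, then $g_fe_s\prec e_t$. If $t<f(s)$, then $e_t\prec g_fe_s$.
\end{clm*}

\begin{proof}
Suppose $f(s)<t$. By \eqref{eq:cf} we have $R(e_s,c_{\id}e'_s)$, and translating by $g_f$ gives $R(g_fe_s,c_fe'_s)$. We also have $R(c_fe'_s,e_t)$.

Suppose $t<f(s)$, and let $r:=f^{-1}(t)<s$. By \eqref{eq:cf} we have $R(e_t,c_fe'_r)$ and $R(c_{\id}e'_r,e_s)$. Translating the latter by $g_f$ gives $R(c_fe'_r,g_fe_s)$.
\end{proof}

Say that $g\in K$ \emph{follows $f$ in $\ell$ steps} if $e_t\prec^\ell ge_s$ whenever $t<f(s)$. By the second half of the claim, $g_f$ follows $f$ in one step. By the first half, $g_f^{-1}$ follows $f^{-1}$ in one step: if $t<f^{-1}(s)$, then $g_fe_t\prec e_s$, so $e_t\prec g_f^{-1}e_s$.

Suppose that $g$ follows $f$ in $\ell$ steps and $g'$ follows $f'$ in $m$ steps. Given $t<ff'(s)$, choose $r$ with $f^{-1}(t)<r<f'(s)$. Then $e_t\prec^\ell ge_r\prec^m gg'e_s$. So $gg'$ follows $ff'$ in $\ell+m$ steps.

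Now let
\[
P_\ell:=\{g\in N^\omega:e_0\prec^\ell ge_0\}.
\]
This set is type-definable over $M$ and $e_0$. Property (1) follows from Lemma \ref{lem:acyclic}. Property (2) follows from the last two paragraphs, with $s=t=0$.
\end{proof}

\section{Generic transitivity under algebraic and combinatorial hypotheses}\label{sec:app}

We remain in the setting of Section \ref{sec:setting}. Whenever $\mu$ is assumed not to be generically transitive, $P_\ell$ and $g_f$ are as in Theorem \ref{thm:order}. For $q\in\QQ$, we write $u_q$ for the element $g_f$ attached to the translation $f(s)=s+q$. Formulas may have parameters from $\cU$. The three theorems below, applied with $N=G$ and combined with Fact \ref{fac:gt}, prove Theorem \ref{thm:main}.

\subsection{Groups satisfying a law}

The following remark is standard.

\begin{remark}\label{rem:law}
A type-definable group $N$ satisfies a non-trivial law if and only if it has no non-abelian free subgroup. One direction is clear. For the other, suppose that $N$ satisfies no law, and let $w_1,\ldots,w_r$ be non-trivial elements of the free group $\mathbb F_2$. Their normal closures have a non-trivial common element $w$. Any pair $(a,b)$ from $N$ with $w(a,b)\neq1$ satisfies $w_i(a,b)\neq1$ for all $i$. By saturation, $\mathbb F_2$ embeds in $N$.
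\end{remark}

\begin{theorem}\label{thm:law}
If $N$ satisfies a non-trivial law, then $\mu$ is generically transitive.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is not generically transitive. Fix a left-invariant linear order on $\mathbb F_2$. Then $\mathbb F_2$ acts freely on the lexicographic product $\mathbb F_2\times\QQ$, which is isomorphic to $(\QQ,<)$. So there are $f_1,f_2\in\Aut(\QQ,<)$ such that $w(f_1,f_2)(0)\neq0$ for every non-trivial $w\in\mathbb F_2$.

Either $w(f_1,f_2)$ or its inverse sends $0$ to a positive number. Hence $w(g_{f_1},g_{f_2})$ or its inverse lies in some $P_\ell$, and so $w(g_{f_1},g_{f_2})\neq1$. Thus $N^\omega$ contains $\mathbb F_2$. This is impossible, because $N^\omega$ satisfies every law of $N$.
\end{proof}

\begin{corollary}\label{cor:cat}
If $T$ is $\aleph_0$-categorical, then every idempotent fim measure on a type-definable group is generically transitive.
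\end{corollary}

\begin{proof}
The multiplication of $G$ is the restriction of a function definable over a finite set $D$. By the Ryll-Nardzewski theorem, the number of tuples in the sort of $G$ which are definable over $D$ and $g$ is bounded independently of $g\in G$. So $G$ has finite exponent, and Theorem \ref{thm:law} applies with $N=G$.
\end{proof}

\subsection{Higher dependence}

\begin{definition}
A formula $\varphi(x;y_1,\ldots,y_k)$ has \emph{IP$_k$} if for every $n$ there are tuples $b_{j,i}$, for $1\leq j\leq k$ and $0\leq i<n$, and tuples $a_Z$, for $Z\subseteq\{0,\ldots,n-1\}^k$, such that
\[
\models\varphi(a_Z;b_{1,i_1},\ldots,b_{k,i_k})\iff(i_1,\ldots,i_k)\in Z.
\]
The theory is \emph{$k$-dependent} if no formula has IP$_k$ (see \cite{CPT}). We say that \emph{$N$ is $k$-dependent} if no formula has IP$_k$ witnessed by finite tuples of elements of $N$.
\end{definition}

\noindent Parameters of $\varphi$ can be absorbed into $x$, so allowing them does not change the usual notion for $T$. If $T$ is $k$-dependent, then so is $N$.

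\begin{theorem}\label{thm:kdep}
If $N$ is $k$-dependent for some $k\geq1$, then $\mu$ is generically transitive.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is not generically transitive, and fix $k$. The type-definable sets $P_{2k+1}$ and $P_{2k+1}^{-1}$ are disjoint, since $1\notin P_{4k+2}$. Choose a formula $\psi$ which holds on the first and fails on the second. Let
\[
\varphi(x;y_1,\ldots,y_k):=\psi\big((y_1\cdots y_k)^{-1}\,x\,(y_1\cdots y_k)\big).
\]
The variables range over $N^\omega$, but only finitely many coordinates of each occur in $\varphi$.

Given $n$, put $b_{j,i}:=u_{in^{j-1}}$. The integers $\langle\bar\imath\rangle:=\sum_ji_jn^{j-1}$, for $\bar\imath\in\{0,\ldots,n-1\}^k$, are pairwise distinct. So for every set $Z$ of such tuples there is $f\in\Aut(\QQ,<)$ with
\[
f(\langle\bar\imath\rangle)=\langle\bar\imath\rangle+\tfrac13\ \text{ for }\bar\imath\in Z,\qquad
f(\langle\bar\imath\rangle)=\langle\bar\imath\rangle-\tfrac13\ \text{ for }\bar\imath\notin Z.
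\]
Fix $\bar\imath$ and let $b:=b_{1,i_1}\cdots b_{k,i_k}$. Then $b^{-1}g_fb$ is a word of length $2k+1$ in the elements $g_{f'}$. The corresponding automorphism of $\QQ$ sends $0$ to $f(\langle\bar\imath\rangle)-\langle\bar\imath\rangle$. Apply Theorem \ref{thm:order}(2) to this word or to its inverse. We find that $b^{-1}g_fb$ lies in $P_{2k+1}$ if $\bar\imath\in Z$, and in $P_{2k+1}^{-1}$ otherwise. So the elements $a_Z:=g_f$ witness IP$_k$ for $\varphi$.
\end{proof}

\subsection{Grids and the antichain tree property}

The following configuration is a $2$-grid in the terminology of Hanson \cite{Han}.

\begin{definition}
A \emph{grid} for a formula $\varphi(x;y)$ is a family $(b_{s,t})_{s,t<\omega}$ such that:
\begin{enumerate}
\item $\bigwedge_{i\leq r}\varphi(x;b_{s_i,t_i})$ is consistent whenever $s_1<\cdots<s_r$ and $t_1<\cdots<t_r$;
\item $\varphi(x;b_{s,t})\wedge\varphi(x;b_{s',t'})$ is inconsistent whenever $s<s'$ and $t>t'$.
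\end{enumerate}
It is a grid \emph{in $N$} if the $b_{s,t}$ are finite tuples from $N$, and the conjunctions in (1) are realized by tuples from $N$.
\end{definition}

\begin{remark}
A formula has the \emph{antichain tree property} (ATP) if it has instances indexed by $2^{<\omega}$ such that antichains are consistent, while any two distinct comparable nodes are inconsistent \cite{AKL}. A formula with a grid has ATP. To see this, send each node of $2^{<n}$ to the pair of its positions in the preorder and the postorder traversals of the tree. These two orders agree on incomparable nodes and disagree on comparable ones, so compactness applies. Thus NATP theories have no grids.
\end{remark}

\begin{theorem}\label{thm:grid}
If no formula has a grid in $N$, then $\mu$ is generically transitive.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is not generically transitive. Let $\Phi(x;y,v,w)$ be the partial type saying that $x,y,v,w\in N^\omega$ and
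\[
v^{-1}xy\in P_3,\qquad y^{-1}x^{-1}w\in P_3 .
\]
The four conditions
\begin{equation}\label{eq:incons}
\Phi(x;y,v,w),\qquad\Phi(x;y',v',w'),\qquad y^{-1}y'\in P_2,\qquad(w')^{-1}v\in P_2
\end{equation}
are jointly inconsistent, because they imply
\[
1=\big(v^{-1}xy\big)\big(y^{-1}y'\big)\big((y')^{-1}x^{-1}w'\big)\big((w')^{-1}v\big)\in P_{10}.
\]
By compactness, they remain inconsistent when $\Phi$ is replaced by some finite conjunction $\varphi$ of its formulas.

Put $b_{s,t}:=(u_s,u_{t-1/3},u_{t+1/3})$. If $s<s'$ and $t>t'$ are natural numbers, then $u_s^{-1}u_{s'}$ and $u_{t'+1/3}^{-1}u_{t-1/3}$ belong to $P_2$. These are the last two conditions of \eqref{eq:incons}, so $\varphi(x;b_{s,t})\wedge\varphi(x;b_{s',t'})$ is inconsistent.

If $s_1<\cdots<s_r$ and $t_1<\cdots<t_r$, choose $f\in\Aut(\QQ,<)$ with $f(s_i)=t_i$ for all $i$. Then $f(s_i)-(t_i-\frac13)>0$ and $f^{-1}(t_i+\frac13)-s_i>0$. By Theorem \ref{thm:order}(2), $g_f$ realizes $\Phi(x;b_{s_i,t_i})$ for every $i$. Keeping only the coordinates which occur in $\varphi$, we obtain a grid in $N$.
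\end{proof}

\subsection{Normal series}

\begin{corollary}\label{cor:series}
Let $G$ be a definable group, and let $1=G_0\leq G_1\leq\cdots\leq G_r=G$ be definable normal subgroups of $G$. Suppose that each factor $G_{i+1}/G_i$ satisfies a non-trivial law, or is $k$-dependent for some $k$, or contains no grid. Then every idempotent fim measure on $G$ is generically transitive.
\end{corollary}

\begin{proof}
Work in $T^{\mathrm{eq}}$. Let $\mu_i$ be the pushforward of the given measure to $G/G_i$. It is idempotent and fim, and $\mu_r$ is trivially generically transitive. Suppose that $\mu_{i+1}$ is generically transitive. Apply Theorem \ref{thm:law}, \ref{thm:kdep} or \ref{thm:grid} to $\mu_i$ and the projection $G/G_i\to G/G_{i+1}$, whose kernel is $G_{i+1}/G_i$. It follows that $\mu_i$ is generically transitive. By downward induction, so is $\mu_0$.
\end{proof}

A virtually solvable group satisfies a non-trivial law. A stably embedded group with stable induced structure is $1$-dependent. So Corollary \ref{cor:series} contains Fact \ref{fac:known}(3).

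The union of the sets $P_\ell$ is the positive cone of a left-invariant partial order on $N^\omega$ with infinite chains. Our proof gives no definable order, which leads to the following question.

\begin{question}\label{q:sop}
If $T$ does not have the strict order property, is every idempotent fim measure on a type-definable group generically transitive?
\end{question}

\end{document}
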